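# The resolvent kernel of a p.c.f. fractal from two test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionescu, Pearse, Rogers, Ruan and Strichartz expressed the resolvent kernel of the Laplacian on a post-critically finite self-similar set as a series of rescaled finite-rank kernels. We give a short proof of their theorem for all admissible complex spectral parameters. The Fredholm alternative supplies a kernel. Inserting two kinds of test functions into its defining equation gives a one-step recursion, and iterating the recursion gives the series with an exact remainder. The same argument proves the Neumann formula.

## 1. Previous results and what is new

Kigami [K1], [K2, §3.5] wrote the Green function of a p.c.f. self-similar set as a self-similar series. Ionescu, Pearse, Rogers, Ruan and Strichartz [IPRRS] extended this to the kernel of $(\lambda-\Delta)^{-1}$. Their main result is Theorem 1 below. Rogers [R] quotes it and uses it to estimate the kernel and to treat blowups. The proof in [IPRRS, §3] is the only one I know of for general $\lambda$. It starts from the series, applies $\lambda-\Delta$ to each level, and shows that the resulting Dirac masses cancel between consecutive levels.

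The contribution here is a shorter proof that runs in the opposite direction. We start from the kernel and derive the recursion

$$\text{kernel of }X=\text{finite-rank term}+\sum_j\text{kernel of the $j$-th cell}.$$

The proof needs no eigenfunction expansion, no cancellation between levels, and no analysis of the individual terms as the spectral parameter tends to $0$. It also gives an exact remainder with an explicit bound, and a version of the formula valid for every $\lambda$ outside the Dirichlet spectrum (Corollary 3).

The underlying ideas are classical. Green functions and resolvent densities are treated as reproducing kernels in [K3] and [B, §7]. For positive definite forms, splitting a reproducing kernel along an orthogonal decomposition goes back to Aronszajn [A]. Dynkin's first-passage formula and Krein's resolvent formula are splittings of the same kind. For the unit interval, [IPRRS, §2] obtains the recursion from identities for $\sinh$. None of these results is assumed below, and neither is Kigami's series for $\lambda=0$.

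## 2. Setting and statement

The setting is that of [IPRRS]. Let $X$ be a p.c.f. self-similar set with continuous injective maps $F_1,\dots,F_J$ and finite nonempty boundary $V_0$. It carries a self-similar energy $(\mathcal E,\mathcal F)$ with factors $0<r_j<1$, and a self-similar probability measure $\mu$ with weights $0<\mu_j<1$.

Let $W_*$ be the set of finite words, including the empty word. For $w=w_1\cdots w_m$ and $z\in\mathbb C$, put

$$F_w=F_{w_1}\circ\dots\circ F_{w_m},\quad K_w=F_w(X),\quad r_w=\prod_i r_{w_i},\quad \mu_w=\prod_i\mu_{w_i},\quad z_w=r_w\mu_w z .$$

Cells meet only at their boundaries:

$$K_w\cap K_{w'}\subset F_w(V_0)\cap F_{w'}(V_0)\qquad(|w|=|w'|,\ w\ne w').\tag{1}$$

Let $V_1=\bigcup_jF_j(V_0)\supset V_0$ and $V=V_1\setminus V_0$. By (1), $K_j\cap V_1=F_j(V_0)$.

Functions are complex valued, and $\mathcal E$ is extended **bilinearly**, without conjugation. Put

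$$\mathcal E_z(u,v)=\mathcal E(u,v)+z\int uv\,d\mu,\qquad \mathcal F_0=\{u\in\mathcal F:u|_{V_0}=0\}.$$

Thus $\mathcal E_z$ is symmetric for every $z\in\mathbb C$. For $u\in\mathcal F$ and a finite complex measure $\nu$, the equation $(z-\Delta)u=\nu$ means

$$\mathcal E_z(u,v)=\int v\,d\nu\qquad\text{for all }v\in\mathcal F_0 .$$

A function $f$ is identified with the measure $f\,d\mu$. The number $z$ is a *Dirichlet eigenvalue* if $\mathcal E_z(u,\cdot)$ vanishes on $\mathcal F_0$ for some nonzero $u\in\mathcal F_0$. *Neumann eigenvalues* are defined in the same way with $\mathcal F$ in place of $\mathcal F_0$.

### Standard facts

We use three basic properties of the energy; see [K2, Chapters 2–3] or [S].

**(A) Embedding.** The space $\mathcal F$, with norm $\mathcal E_1(u,\bar u)^{1/2}$, is a Hilbert space compactly embedded in $C(X)$. Every function on $V_0$ extends to an element of $\mathcal F$. There is a constant $c>0$ such that

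$$\|u\|_\infty^2\le c\,\mathcal E(u,\bar u)\qquad(u\in\mathcal F_0).$$

The inequality and the compactness follow from $|u(x)-u(y)|^2\le R(x,y)\,\mathcal E(u,\bar u)$ and Arzelà–Ascoli. Here $R$ is the resistance metric, which induces the topology of $X$, and one can take $c=\max R$.

**(B) Self-similarity.** A continuous function $u$ belongs to $\mathcal F$ if and only if every $u\circ F_j$ does. For $u,v\in\mathcal F$, the scaling laws of $\mathcal E$ and $\mu$ give

$$\mathcal E_z(u,v)=\sum_j r_j^{-1}\,\mathcal E_{z_j}(u\circ F_j,\,v\circ F_j).$$

**(C) Gauss–Green.** If $h\in\mathcal F$ and $(z-\Delta)h=0$, then

$$\mathcal E_z(h,v)=\sum_{a\in V_0}\partial_nh(a)\,v(a)\qquad(v\in\mathcal F).$$

Since $\mathcal E_z(h,\cdot)$ vanishes on $\mathcal F_0$, it is automatically a combination of boundary evaluations. Fact (C) only identifies the coefficients as normal derivatives.

### Moving functions into cells

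Let $S_wv$ equal $v\circ F_w^{-1}$ on $K_w$ and $0$ elsewhere. For a function $k$ of two variables, let $S_wk$ equal $k(F_w^{-1}x,F_w^{-1}y)$ on $K_w\times K_w$ and $0$ elsewhere. In both cases $S_wS_j=S_{wj}$.

If $v\in\mathcal F_0$, then by (1) the function $S_jv$ vanishes on $V_1$ and on every $K_i$ with $i\neq j$. In particular it is continuous. By (B), $S_jv\in\mathcal F_0$ and

$$\mathcal E_{z_j}(u\circ F_j,v)=r_j\,\mathcal E_z(u,S_jv)\qquad(u\in\mathcal F,\ v\in\mathcal F_0).\tag{2}$$

### The theorem

For $p\in V$, let $\psi_p^z\in\mathcal F_0$ be the function that solves the homogeneous resolvent equation on each cell $K_j$ and has values $\delta_{pq}$ on $V_1$. That is,

$$(z_j-\Delta)(\psi^z_p\circ F_j)=0\quad(1\le j\le J),\qquad \psi^z_p(q)=\delta_{pq}\quad(q\in V_1).\tag{3}$$

The normal derivative with respect to a cell is $\partial_n^{K_j}u(F_ja)=r_j^{-1}\partial_n(u\circ F_j)(a)$ for $a\in V_0$. Define a $V\times V$ matrix and a finite-rank kernel by

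$$B^z_{pq}=\sum_{j:\,q\in K_j}\partial_n^{K_j}\psi_p^z(q),\qquad \Psi^z(x,y)=\sum_{p,q\in V}\big((B^z)^{-1}\big)_{pq}\,\psi^z_p(x)\,\psi^z_q(y).$$

That these objects are well defined is part of the theorem.

**Theorem 1** ([IPRRS]). *Let $\lambda\in\mathbb C$, and suppose that no $\lambda_w$, $w\in W_*$, is a Dirichlet eigenvalue. For each $z=\lambda_w$, problem (3) has a unique solution, and $B^z$ is symmetric and invertible. The series*

$$G^\lambda(x,y)=\sum_{w\in W_*}r_w\,\Psi^{\lambda_w}(F_w^{-1}x,F_w^{-1}y),\tag{4}$$

*in which the term indexed by $w$ is $0$ unless $x,y\in K_w$, converges absolutely and uniformly on $X\times X$. Its sum is symmetric and continuous, and for every $x\in X$,*

$$G^\lambda(x,\cdot)\in\mathcal F_0,\qquad(\lambda-\Delta)\,G^\lambda(x,\cdot)=\delta_x .$$

*It is the Dirichlet resolvent kernel: for every $f\in L^1(\mu)$, the unique $u\in\mathcal F_0$ with $(\lambda-\Delta)u=f$ is $u(x)=\int G^\lambda(x,y)f(y)\,d\mu(y)$.*

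## 3. Proof of Theorem 1

### Step 1. Existence

Suppose $z$ is not a Dirichlet eigenvalue, and consider the map $A_z:u\mapsto\mathcal E_z(u,\cdot)$ from $\mathcal F_0$ to its dual. The map $A_1$ is an isomorphism by the Riesz representation theorem. The difference $A_z-A_1$ is compact, because it factors through the embedding in (A). By hypothesis $A_z$ is injective. The Fredholm alternative therefore shows that $A_z$ is bijective.

In particular, for each $y\in X$ there is a unique $g_y^z\in\mathcal F_0$ with

$$\mathcal E_z(g^z_y,v)=v(y)\qquad(v\in\mathcal F_0),\tag{5}$$

that is, $(z-\Delta)g^z_y=\delta_y$. The kernel

$$g^z(x,y):=g^z_y(x)=\mathcal E_z(g^z_x,g^z_y)$$

is symmetric. Likewise, for $f\in L^1(\mu)$ there is a unique $u\in\mathcal F_0$ with $(z-\Delta)u=f$, and

$$u(x)=\mathcal E_z(u,g_x^z)=\int g^z(x,y)f(y)\,d\mu(y).$$

Bijectivity also solves the boundary value problem. Given $\phi\in\mathcal F$, the function $h=\phi-A_z^{-1}\big(\mathcal E_z(\phi,\cdot)|_{\mathcal F_0}\big)$ is the unique solution of $(z-\Delta)h=0$ with $h=\phi$ on $V_0$. Hence, if no $z_j$ is a Dirichlet eigenvalue, (3) has a unique solution on each cell. These solutions agree where cells meet, by (1), so by (B) they define $\psi^z_p\in\mathcal F_0$.

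### Step 2. The recursion

**Claim.** *If none of $z,z_1,\dots,z_J$ is a Dirichlet eigenvalue, then $B^z$ is invertible, with inverse $\big(g^z(p,q)\big)_{p,q\in V}$, and*

$$g^z=\Psi^z+\sum_j r_j\,S_j\,g^{z_j}.\tag{6}$$

*First test function.* Take $v=\psi_p^z$ in (5). Applying (B), and then (C) on each cell, gives

$$\psi^z_p(y)=\mathcal E_z(\psi^z_p,g_y^z)=\sum_j\sum_{q\in F_j(V_0)}\partial_n^{K_j}\psi^z_p(q)\,g^z_y(q)=\sum_{q\in V}B^z_{pq}\,g^z(q,y).\tag{7}$$

For $y\in V$ the left side is $\delta_{py}$. So the square matrix $B^z$ has the stated inverse, and in particular it is symmetric. For arbitrary $y\in X$, solving (7) gives

$$g^z(p,y)=\sum_{q\in V}\big((B^z)^{-1}\big)_{pq}\,\psi^z_q(y)=\Psi^z(p,y)\qquad(p\in V).$$

Fix $y$. We have shown that $d=g^z_y-\Psi^z(\cdot,y)$ vanishes on $V_1$. Thus $d\circ F_j\in\mathcal F_0$ for every $j$.

*Second test function.* Let $x\in X$, write $x=F_j\xi$, and put $v=g^{z_j}_\xi$. Then

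$$d(x)=\mathcal E_{z_j}(d\circ F_j,v)=\mathcal E_{z_j}(g_y^z\circ F_j,v)=r_j\,\mathcal E_z(g^z_y,S_jv)=r_j\,(S_jv)(y).\tag{8}$$

The first and last equalities are (5), and the third is (2). The second holds because $\Psi^z(\cdot,y)$ is a linear combination of the $\psi_p^z$, and $\mathcal E_{z_j}(\psi^z_p\circ F_j,v)=0$ by (3).

The right side of (8) equals $r_j(S_jg^{z_j})(x,y)$. For $i\ne j$ we have $(S_ig^{z_i})(x,y)=0$, since by (1) either $x\notin K_i$ or $x\in F_i(V_0)$. This proves the claim.

### Step 3. Iteration

By hypothesis, (6) holds for every $z=\lambda_w$. Induction on $m$ gives the exact formula

$$g^\lambda=\sum_{|w|<m}r_w\,S_w\Psi^{\lambda_w}+T_m,\qquad T_m=\sum_{|w|=m}r_w\,S_w\,g^{\lambda_w}.\tag{9}$$

To bound $T_m$, let $z=\lambda_w$ satisfy $|z|\le 1/(2c)$, and put $u=g_y^z$. By (A), and by (5) with $v=\bar u$,

$$\frac1c\|u\|_\infty^2\le\mathcal E(u,\bar u)=\overline{u(y)}-z\int|u|^2\,d\mu\le\|u\|_\infty+\frac1{2c}\|u\|_\infty^2 .$$

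Hence $|g^z|\le 2c$ on $X\times X$.

A term of (9) indexed by $w$ vanishes unless $x\in K_w\setminus F_w(V_0)$. By (1), at most one word of each length therefore contributes at any given $(x,y)$. With $\rho=\max_jr_j<1$, it follows that

$$\|T_m\|_\infty\le 2c\,\rho^m\qquad\text{as soon as }\ \rho^m|\lambda|\le\frac1{2c}.\tag{10}$$

For the same reason, and for the same $m$,

$$\sum_{|w|=m}\big|r_w\,S_w\Psi^{\lambda_w}\big|=|T_m-T_{m+1}|\le4c\,\rho^m .$$

So the series (4) converges absolutely and uniformly to $g^\lambda$.

Each term of (4) is a finite linear combination of products $(S_w\psi_p^{\lambda_w})(x)\,(S_w\psi_q^{\lambda_w})(y)$ of continuous functions. Hence $G^\lambda=g^\lambda$ is jointly continuous. The remaining assertions were proved for $g^\lambda$ in Step 1. ∎

## 4. Two consequences of the argument

### Neumann boundary conditions

Suppose $\lambda$ is not a Dirichlet eigenvalue. For $p\in V_0$, let $\eta_p$ be the solution of $(\lambda-\Delta)\eta_p=0$ with $\eta_p(q)=\delta_{pq}$ on $V_0$, given by Step 1.

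**Theorem 2** ([IPRRS, §4]). *Suppose $\lambda$ satisfies the hypothesis of Theorem 1 and is not a Neumann eigenvalue. Then the matrix $\big(\partial_n\eta_p(q)\big)_{p,q\in V_0}$ has a symmetric inverse $C$, and the Neumann resolvent kernel is*

$$G_N^\lambda(x,y)=G^\lambda(x,y)+\sum_{p,q\in V_0}C_{pq}\,\eta_p(x)\,\eta_q(y).$$

*It is symmetric and satisfies $\mathcal E_\lambda(G_N^\lambda(x,\cdot),v)=v(x)$ for all $v\in\mathcal F$.*

For $x\notin V_0$, the last identity is the weak form of the equation $(\lambda-\Delta)G_N^\lambda(x,\cdot)=\delta_x$ with vanishing normal derivatives on $V_0$.

*Proof.* The first two paragraphs of Step 1 apply with $\mathcal F$ in place of $\mathcal F_0$. They give a symmetric Neumann resolvent kernel $n(x,y)=n_y(x)$, with $\mathcal E_\lambda(n_y,v)=v(y)$ for all $v\in\mathcal F$. Taking $v=\eta_p$ and using (C) gives

$$\eta_p(y)=\sum_{q\in V_0}\partial_n\eta_p(q)\,n(q,y).$$

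Letting $y$ range over $V_0$ shows that $C$ exists and equals $\big(n(p,q)\big)_{p,q\in V_0}$. Solving the system for general $y$ shows that

$$d=n_y-\sum_{p,q\in V_0}C_{pq}\,\eta_q(y)\,\eta_p$$

belongs to $\mathcal F_0$. Since $\mathcal E_\lambda(\eta_p,g^\lambda_x)=0$, we obtain

$$d(x)=\mathcal E_\lambda(d,g_x^\lambda)=\mathcal E_\lambda(n_y,g^\lambda_x)=G^\lambda(x,y).$$

Thus $n=G_N^\lambda$. ∎

### Every parameter outside the spectrum

Theorem 1 excludes $\lambda$ whenever some $\lambda_w$ is a Dirichlet eigenvalue, even if $\lambda$ itself is not. This restriction disappears if the first few levels are treated together. Let $\Psi_m^\lambda$ be defined like $\Psi^\lambda$, but for the family $\{F_w\}_{|w|=m}$, so that $V_m=\bigcup_{|w|=m}F_w(V_0)$ replaces $V_1$.

**Corollary 3.** *Suppose only that $\lambda$ is not a Dirichlet eigenvalue, and choose $m\ge1$ with $\rho^m|\lambda|\le1/(2c)$. Then the Dirichlet resolvent kernel is*

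$$g^\lambda=\Psi_m^\lambda+\sum_{|w|\ge m}r_w\,S_w\Psi^{\lambda_w}.$$

*All terms are well defined, and the series converges absolutely and uniformly.*

*Proof.* If $u$ is a Dirichlet eigenfunction with eigenvalue $z$, then (A) gives

$$\|u\|_\infty^2\le c\,\mathcal E(u,\bar u)\le c\,|z|\,\|u\|_\infty^2,$$

so $|z|\ge1/c$. Hence no $\lambda_w$ with $|w|\ge m$ is a Dirichlet eigenvalue. The family $\{F_w\}_{|w|=m}$ satisfies (1) and (B) with weights $r_w$ and $\mu_w$. Steps 1 and 2, applied to this family, give

$$g^\lambda=\Psi_m^\lambda+\sum_{|w|=m}r_w\,S_w\,g^{\lambda_w}.$$

Now expand each $g^{\lambda_w}$ by Theorem 1. ∎

## 5. Comparison with the original proof

The proof of Theorem 1 in [IPRRS, §3] passes through five lemmas, two corollaries and a quoted proposition on measure-valued Laplacians. Its main steps are replaced as follows.

| Step in [IPRRS] | Here |
|---|---|
| Construct $\eta_p$ by eigenfunction expansion, and prove that it and its normal derivatives are meromorphic in $\lambda$ | The Fredholm alternative; no regularity in $\lambda$ is needed |
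| Prove that $B^\lambda$ is symmetric, then that it is invertible | Both are read off from (7) |
| Prove an identity relating $B^\lambda$ to the $\eta_q$ across scales | Not needed |
| Compute the Dirac masses of each level at old and new vertices, telescope, and take a weak-$*$ limit | The single line (8), iterated |
| Bound the terms by showing that $B^z$, its inverse and $\psi^z_p$ converge as $z\to0$ | The one-line energy estimate in Step 3 |

The compact embedding in (A) is not an additional input. It is the standard source of the discrete spectrum on which the eigenfunction expansion in [IPRRS] relies.
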